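\documentclass[a4paper]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of universality]{Cones and a short proof of the universality of the Gromov-Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurka proved that an orbit pseudometric is Borel-uniformly continuous reducible to the Gromov-Hausdorff distance if the underlying invariant pseudometric is a supremum of continuous ones. We give a short proof, in which an orbit is coded by a union of graphs in a cone over the group and is recovered by the Baire category theorem. The reduction preserves distances exactly. A small modification works for all invariant lower semicontinuous pseudometrics, which answers a question of Kurka.
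\end{abstract}
\maketitle

\section{Introduction and main results}

By a theorem of Clemens \cite{clemens} and of Gao and Kechris \cite{gaokech}, every Borel action of a Polish group can be classified by metric spaces. That is, one can assign Polish metric spaces to points in a Borel way, so that two points share an orbit exactly when their spaces are isometric.

C\'uth, Doucha and Kurka \cite{cdk1, cdk2} developed a quantitative theory of such classifications, with pseudometrics in place of equivalence relations. All pseudometrics here take values in $[0,\infty]$. Given pseudometrics $\varrho$ and $\varrho'$ on standard Borel spaces $X$ and $X'$, a Borel mapping $\theta : X \to X'$ is a \emph{Borel-uniformly continuous (Borel-u.c.) reduction} of $\varrho$ to $\varrho'$ if each $\varepsilon>0$ admits $\delta>0$ with
\[
\varrho(x,y)<\delta \Rightarrow \varrho'(\theta(x),\theta(y))<\varepsilon, \qquad
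\varrho'(\theta(x),\theta(y))<\delta \Rightarrow \varrho(x,y)<\varepsilon
\]
for all $x,y \in X$. If a group $G$ acts on $X$ and a pseudometric $d$ on $X$ is \emph{invariant}, meaning that $d(gx,gy)=d(x,y)$ always holds, then the associated \emph{orbit pseudometric} is
\[
\varrho_{G,d}(x,y)=\inf_{g\in G} d(gx,y).
\]
The subject of this note is the following counterpart of the theorem of Clemens, Gao and Kechris.

\begin{theorem}[Kurka {\cite[Theorem~1.1]{kurka}}] \label{thmkurka}
Consider a continuous action of a Polish group $G$ on a Polish space $X$, and an invariant pseudometric $d$ on $X$ which is the supremum of a family $\Phi$ of continuous pseudometrics. Then there is a Borel-u.c.~reduction of $\varrho_{G,d}$ to the Gromov-Hausdorff distance $\varrho_{GH}$.
\end{theorem}

The only earlier proof known to us is the one in \cite{kurka}. It adapts a construction of Melleray \cite{melleray} to enlarge $G\times X$ to a space $Z$ whose surjective isometries all come from $G$. Rescaled copies of $Z$ and of $Z\times[0,1]$ are then glued together, and the copies are told apart by an analysis of their sets of distances.

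We show that there is no need to control the isometries. Any surjective isometry of the completion of $G$ sends \emph{some} point of $G$ into $G$, by the Baire category theorem, and one such point suffices because $d$ is invariant. Accordingly, we write $d(x,y)=\sup_n|f_n(x)-f_n(y)|$ and assign to $p\in X$ the closure of
\[
\big\{ (g,\,3^n+f_n(gp)) : g\in G,\ n\in\mathbb{N} \big\}
\]
in a cone over the completion of $G$. Melleray's construction, the factor $X$, the gluing and the analysis of distance sets all disappear. The complete proof of Theorem~\ref{thmkurka} is in Section~\ref{section:construction}.

The argument yields an equality of distances. In Section~\ref{section:general}, we run it on a comeager subset of $G$ and obtain the following stronger result (the notation is explained in Section~\ref{section:prelim}).

\begin{theorem} \label{thmgeneral}
Consider a Borel action of a Polish group $G$ on a Polish space $X$, and an invariant lower semicontinuous pseudometric $d$ on $X$. Then there is a Borel mapping $p\mapsto Y_p$ of $X$ into $F(\mathbb{U})\setminus\{\emptyset\}$ with
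\begin{equation} \label{eqmain}
\varrho_{GH}(Y_p,Y_q)=\varrho_{Iso(\mathbb{U}),\varrho_H}(Y_p,Y_q)=\varrho_{G,d}(p,q), \quad p,q\in X.
\end{equation}
\end{theorem}

This contains the technical form of Kurka's result \cite[Theorem~3.1]{kurka}, where the three quantities agree up to a factor of $2$ for $d\le 1$ under a weakened hypothesis on $\Phi$. It also shows that $\Phi$ can be omitted altogether, as asked in \cite[Question~4.1]{kurka}. For countable groups, this was shown in \cite[Proposition~4.5]{kurka}.

Several of our ingredients are borrowed. The use of larger and larger copies of a space to turn a correspondence into an isometry, with each piece of data repeated in infinitely many copies, is taken from \cite{kurka}, where the rescaling is traced to \cite{cdk2}. The category argument in the completion of $G$ is a known device for exact isometry; we recall it from the proof of Clemens \cite{clemens}, see also \cite[Chapter~14]{gao}. In the absence of a group, distance-preserving embeddings into the Gromov-Hausdorff distance are known, see Fukano \cite{fukano} and the references there. Fukano also places truncated coordinates at exponentially growing scales, almost all of which a correspondence has to respect.

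\section{Preliminaries} \label{section:prelim}

We write $\mathbb{N}=\{1,2,\dots\}$. The Hausdorff distance is denoted by $\varrho_H$. For non-empty metric spaces $(A,\delta_A)$ and $(B,\delta_B)$, the distance $\varrho_{GH}(A,B)$ is the infimum of the Hausdorff distances between isometric copies of $A$ and $B$ in a common metric space. It does not change when we pass to dense subspaces. A \emph{correspondence} is a relation $\mathcal{R}\subseteq A\times B$ which projects onto both $A$ and $B$. If $\varrho_{GH}(A,B)<r$, then relating the points at distance less than $r$ in a suitable common space gives a correspondence with
\begin{equation} \label{eqcorr}
a\mathcal{R}b \ \&\ a'\mathcal{R}b' \quad\Rightarrow\quad |\delta_A(a,a')-\delta_B(b,b')|\le 2r.
\end{equation}

Let $Y$ be a Polish (that is, separable and complete) metric space. Its group of surjective isometries $Iso(Y)$ acts on the set $F(Y)$ of its closed subsets. A mapping $p\mapsto Y_p$ into $F(Y)$ is \emph{Borel} if $\{p : Y_p\cap U\ne\emptyset\}$ is Borel for each open $U\subseteq Y$. The Urysohn space $\mathbb{U}$ is a Polish metric space into which all Polish metric spaces embed isometrically. As in \cite{kurka}, we view $\varrho_{GH}$ as a pseudometric on $F(\mathbb{U})\setminus\{\emptyset\}$.

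Besides the Baire category theorem, Theorem~\ref{thmkurka} requires two textbook facts.
\begin{itemize}
\item A Polish group has a compatible right-invariant metric bounded by $1$, possibly incomplete (see \cite[Theorem~9.1]{kechris}).
\item A subspace of a Polish space is Polish if and only if it is $G_\delta$ (see \cite[Theorem~3.11]{kechris}).
\end{itemize}
The next result is needed only for the middle term of \eqref{eqmain}.

\begin{theorem}[Kat\v{e}tov \cite{katetov}] \label{thmkatetov}
Each Polish metric space has an isometric copy $Y\subseteq\mathbb{U}$ such that all members of $Iso(Y)$ extend to members of $Iso(\mathbb{U})$.
\end{theorem}

Finally, let $(Z,\gamma)$ be a non-empty Polish metric space with $\gamma\le1$. By the \emph{cone} over $Z$ we mean the set $Z\times[1,\infty)$ with the familiar metric
\[
m\big((g,s),(h,t)\big)=|s-t|+\min\{s,t\}\,\gamma(g,h).
\]
To verify the triangle inequality, let $s\le t$ and let $(z,u)$ be the intermediate point. If $u\ge s$, the inequality holds for each of the two summands. If $u<s$, the two distances to $(z,u)$ add up to at least $(t-s)+2(s-u)+u\gamma(g,h)\ge (t-s)+s\gamma(g,h)$. Since $m$ induces the product topology and dominates $|s-t|+\gamma(g,h)$, the cone is a Polish metric space.

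\section{The construction} \label{section:construction}

We prove Theorem~\ref{thmkurka} in the following form.

\begin{theorem} \label{thmcont}
Consider a continuous action of a Polish group $G$ on a Polish space $X$, and an invariant pseudometric $d$ on $X$. Suppose that
\begin{equation} \label{eqsup}
d(x,y)=\sup_{f\in S}|f(x)-f(y)|, \quad x,y\in X,
\end{equation}
for a countable family $S$ of bounded continuous real functions. Then there is a Borel mapping $p\mapsto Y_p$ of $X$ into $F(\mathbb{U})\setminus\{\emptyset\}$ satisfying \eqref{eqmain}.
\end{theorem}

To deduce Theorem~\ref{thmkurka}, observe that \eqref{eqsup} holds for the family of all functions $x\mapsto\min\{\varphi(x,z),j\}$ with $\varphi\in\Phi$, $z\in X$ and $j\in\mathbb{N}$. For each rational $\eta>0$, the set $\{d>\eta\}$ is thus the union of the open sets $\{(x,y):|f(x)-f(y)|>\eta\}$, and hence of countably many of them. So a countable subfamily satisfies \eqref{eqsup} too.

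The main step towards Theorem~\ref{thmcont} is a lemma about cones, which involves no group.

\begin{lemma} \label{lemmacone}
Let $(Z,\gamma)$ be a non-empty Polish metric space with $\gamma\le 1$, and let $C\subseteq Z$ be a dense $G_\delta$ set. Let $a_n,b_n:C\to[-n,n]$, $n\in\mathbb{N}$, be continuous. Assume that, for each $j$, both $(a_j,b_j)$ and $(-a_j,-b_j)$ occur infinitely often among the pairs $(a_n,b_n)$. In the cone over $Z$, put
\[
A=\{(g,3^n+a_n(g)) : g\in C, n\in\mathbb{N}\}, \quad
B=\{(h,3^n+b_n(h)) : h\in C, n\in\mathbb{N}\}.
\]
If $\varrho_{GH}(A,B)<r<\infty$, then $\sup_j|a_j(g)-b_j(h)|\le r$ for some $g,h\in C$.
\end{lemma}

\begin{proof}
Take a correspondence $\mathcal{R}$ satisfying \eqref{eqcorr}, and fix one pair $(g_0,s_0)\mathcal{R}(h_0,t_0)$. The distance from any $(g,s)$ to $(g_0,s_0)$ differs from $s$ by at most $s_0$, and similarly for $(h_0,t_0)$. So, with $c=2r+s_0+t_0$,
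\begin{equation} \label{eqheight}
(g,s)\mathcal{R}(h,t) \quad\Rightarrow\quad |s-t|\le c.
\end{equation}
The intervals $[3^n-n,3^n+n]$ are disjoint, and the gaps between them tend to infinity. By \eqref{eqheight}, there is $N$ such that, for $n\ge N$, the formula
\[
g\mathcal{R}_n h \quad\Leftrightarrow\quad (g,3^n+a_n(g))\,\mathcal{R}\,(h,3^n+b_n(h))
\]
defines a correspondence between $C$ and $C$.

If $(g,s)\mathcal{R}(h,t)$ and $(g',s')\mathcal{R}(h',t')$, then $(h,s)$ and $(h',s')$ lie within $c$ of $(h,t)$ and $(h',t')$, respectively. Hence
\[
\min\{s,s'\}\,|\gamma(g,g')-\gamma(h,h')|
=\big|m((g,s),(g',s'))-m((h,s),(h',s'))\big|\le 2r+2c.
\]
Writing $\varepsilon_n=(2r+2c)/(3^n-n)$, we get for $k\ge n\ge N$ that
\begin{equation} \label{eqalmost}
g\mathcal{R}_n h \ \&\ g'\mathcal{R}_k h' \quad\Rightarrow\quad |\gamma(g,g')-\gamma(h,h')|\le\varepsilon_n.
\end{equation}
For $n\ge N$, choose $I_n:C\to C$ with $g\mathcal{R}_n I_n(g)$ for all $g$. By \eqref{eqalmost} with $g=g'$, the sequence $I_n(g)$ is Cauchy, so it has a limit $I(g)\in Z$. By \eqref{eqalmost} with $k=n$, the mapping $I:C\to Z$ is an isometric embedding. Its range is dense. Indeed, for $h\in C$ and $n\ge N$, there is $g$ with $g\mathcal{R}_n h$; then $\gamma(h,I_k(g))\le\varepsilon_n$ for all $k\ge n$, and so $\gamma(h,I(g))\le\varepsilon_n$.

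Being homeomorphic to $C$, the set $I(C)$ is Polish, and therefore $G_\delta$ in $Z$. By the Baire category theorem, it meets $C$. Fix $g,h\in C$ with $I(g)=h$, and put $h_n=I_n(g)$, so that $h_n\to h$.

Given $j$, take $k>n\ge N$ with $(a_n,b_n)=(a_j,b_j)$ and $(a_k,b_k)=(-a_j,-b_j)$. We have
\begin{align*}
m\big((g,3^n+a_n(g)),(g,3^k+a_k(g))\big) &= 3^k-3^n-2a_j(g),\\
m\big((h_n,3^n+b_n(h_n)),(h_k,3^k+b_k(h_k))\big) &\ge 3^k-3^n-b_j(h_n)-b_j(h_k).
\end{align*}
The points in the first line are related by $\mathcal{R}$ to those in the second, whence
\[
2a_j(g)-b_j(h_n)-b_j(h_k)\le 2r.
\]
Since $n$ and $k$ can be arbitrarily large and $b_j$ is continuous, $a_j(g)-b_j(h)\le r$. The same applies to the pair $(-a_j,-b_j)$, so $|a_j(g)-b_j(h)|\le r$.
\end{proof}

We now prove Theorem~\ref{thmcont}. We may assume that $0\in S$ and $S=-S$. List the members of $S$ as $f_1,f_2,\dots$, each infinitely often, inserting zero functions where needed to achieve $|f_n|\le n$. Fix a compatible right-invariant metric $\gamma\le1$ on $G$. Let $Z$ be the completion of $(G,\gamma)$, and let $Y$ be the cone over $Z$. As $G$ is Polish, it is a dense $G_\delta$ subset of $Z$. For $p\in X$, put
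\[
W_p=\big\{(g,3^n+f_n(gp)) : g\in G,\ n\in\mathbb{N}\big\}, \qquad Y_p=\overline{W_p}\subseteq Y.
\]

\begin{claim} \label{clborel}
The set $\{p\in X : Y_p\cap U\neq\emptyset\}$ is open for each open $U\subseteq Y$.
\end{claim}

\begin{proof}
It is the union over $g$ and $n$ of the open sets $\{p : (g,3^n+f_n(gp))\in U\}$.
\end{proof}

\begin{claim} \label{clupper}
We have $\varrho_{Iso(Y),\varrho_H}(Y_p,Y_q)\le\varrho_{G,d}(p,q)$ whenever $p,q\in X$.
\end{claim}

\begin{proof}
The points of $W_p$ and $W_q$ given by the same $g$ and $n$ are at distance $|f_n(gp)-f_n(gq)|\le d(gp,gq)=d(p,q)$. Thus $\varrho_H(Y_p,Y_q)\le d(p,q)$. For $h\in G$, right invariance of $\gamma$ shows that $(g,s)\mapsto(gh^{-1},s)$ extends to some $T_h\in Iso(Y)$. As $gp=(gh^{-1})(hp)$, we have $T_h(W_p)=W_{hp}$. Therefore $\varrho_H(T_h(Y_p),Y_q)=\varrho_H(Y_{hp},Y_q)\le d(hp,q)$ for every $h\in G$.
\end{proof}

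\begin{claim} \label{cllower}
We have $\varrho_{G,d}(p,q)\le\varrho_{GH}(Y_p,Y_q)$ whenever $p,q\in X$.
\end{claim}

\begin{proof}
Let $\varrho_{GH}(Y_p,Y_q)<r<\infty$. Apply Lemma~\ref{lemmacone} with $C=G$, $a_n(g)=f_n(gp)$ and $b_n(g)=f_n(gq)$, so that $A=W_p$ and $B=W_q$. The resulting $g,h\in G$ satisfy
\[
\varrho_{G,d}(p,q)\le d(h^{-1}gp,q)=d(gp,hq)=\sup_j|f_j(gp)-f_j(hq)|\le r. \qedhere
\]
\end{proof}

Embed $Y$ isometrically into $\mathbb{U}$. Since $Y$ is complete, $p\mapsto Y_p$ takes values in $F(\mathbb{U})\setminus\{\emptyset\}$, and it is Borel by Claim~\ref{clborel}. The other two claims give
\[
\varrho_{GH}(Y_p,Y_q)\le\varrho_{Iso(Y),\varrho_H}(Y_p,Y_q)\le\varrho_{G,d}(p,q)\le\varrho_{GH}(Y_p,Y_q),
\]
which already proves Theorem~\ref{thmkurka}. If the embedding is the one from Theorem~\ref{thmkatetov}, then $\varrho_{Iso(\mathbb{U}),\varrho_H}(Y_p,Y_q)$ lies between the first two terms. This proves Theorem~\ref{thmcont}.

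\section{The general case} \label{section:general}

To prove Theorem~\ref{thmgeneral}, we use three more classical facts about Polish spaces $X$ and $G$.
\begin{itemize}
\item Two disjoint analytic subsets of $X$ are separated by a Borel set (Lusin, see \cite[Theorem~14.7]{kechris}).
\item A real Borel function on $G$ has a continuous restriction to some dense $G_\delta$ set (see \cite[Theorem~8.38]{kechris}).
\item If $M\subseteq X\times G$ is Borel, then so is the set of all $p\in X$ whose section $M_p$ is non-meager in $G$ (Montgomery and Novikov, see \cite[Theorem~16.1]{kechris}).
\end{itemize}

The following lemma is essentially \cite[Lemma~4.4]{kurka}. We give a different proof, modelled on the usual construction of invariant Borel sets by repeated separation.

\begin{lemma} \label{lemmaborel}
Every lower semicontinuous pseudometric $d$ on a Polish space $X$ satisfies \eqref{eqsup} for a countable family $S$ of bounded Borel functions.
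\end{lemma}

\begin{proof}
The Lipschitz property refers to $d$ throughout. Fix a countable base of $X$. If $d(x,y)>\eta>0$ with $\eta$ rational, then $d>\eta$ on $U\times V$ for some basic sets $U\ni x$ and $V\ni y$. So it is enough to find, for each such triple $U,V,\eta$, a $1$-Lipschitz Borel function $f:X\to[0,\eta]$ equal to $0$ on $U$ and to $\eta$ on $V$.

Put $l(x)=\max\{\eta-d(x,V),0\}$ and $u_1=\eta\cdot\mathbf{1}_{X\setminus U}$. Then $l$ is $1$-Lipschitz and $l\le u_1$. Given a bounded Borel function $u_j\ge l$, the function
\[
v_j(x)=\inf_{y\in X}\big(u_j(y)+d(x,y)\big)
\]
is $1$-Lipschitz, and $l\le v_j\le u_j$. For $t\in\mathbb{Q}$, the sets $\{v_j<t\}$ and $\{l>t\}$ are disjoint, and they are analytic, being projections of Borel sets. Choose a Borel set $B_t$ which contains the first and misses the second. Then $u_{j+1}(x)=\inf\{t\in\mathbb{Q} : x\in B_t\}$ is Borel, and $l\le u_{j+1}\le v_j$.

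The sequence $u_1\ge v_1\ge u_2\ge v_2\ge\dots$ converges to a function $f$ which is both Borel and $1$-Lipschitz. It has the required values because $l\le f\le u_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgeneral}]
Take $S$ from Lemma~\ref{lemmaborel}, and define $f_n$, $Z$, $Y$ and $T_h$ as in Section~\ref{section:construction}. Call a dense $G_\delta$ set $C\subseteq G$ \emph{good for} $p\in X$ if all the Borel functions $g\mapsto f_n(gp)$ have continuous restrictions to $C$. Good sets exist, and by intersecting them we get a set which is good for two given points at once. For $C$ good for $p$, put
\[
W_p(C)=\big\{(g,3^n+f_n(gp)) : g\in C,\ n\in\mathbb{N}\big\}, \qquad Y_p=\overline{W_p(C)}\subseteq Y.
\]
If $C'$ is also good for $p$, then $W_p(C\cap C')$ is dense in both $W_p(C)$ and $W_p(C')$ by continuity. So $Y_p$ does not depend on $C$.

The mapping $p\mapsto Y_p$ is Borel. Indeed, for an open $U\subseteq Y$, consider the Borel sets
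\[
M^n=\{(p,g)\in X\times G : (g,3^n+f_n(gp))\in U\}, \quad n\in\mathbb{N}.
\]
If $C$ is good for $p$, then $M^n_p\cap C$ is relatively open in $C$, so it is non-empty exactly when $M^n_p$ is non-meager in $G$. Thus $Y_p$ meets $U$ if and only if some $M^n_p$ is non-meager, and this is a Borel condition on $p$.

If $C$ is good for $p$, then $Ch^{-1}$ is good for $hp$, and $T_h(W_p(C))=W_{hp}(Ch^{-1})$. Hence $T_h(Y_p)=Y_{hp}$. Now let $C$ be good for both $p$ and $q$. Matching the points of $W_p(C)$ and $W_q(C)$ with the same $g$ and $n$ gives $\varrho_H(Y_p,Y_q)\le d(p,q)$. These two facts yield the inequality of Claim~\ref{clupper}. Moreover, $C$ is a dense $G_\delta$ subset of $Z$, so Lemma~\ref{lemmacone} applies to $A=W_p(C)$ and $B=W_q(C)$. It yields the inequality of Claim~\ref{cllower} by the computation displayed there. An embedding of $Y$ into $\mathbb{U}$ from Theorem~\ref{thmkatetov} now gives \eqref{eqmain} as before.
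\end{proof}

\section{Comments and questions}

\begin{remark}
Let $d$ be the discrete metric in Theorem~\ref{thmgeneral}. If $p$ and $q$ share an orbit, then some $T_h$ maps $Y_p$ onto $Y_q$. Otherwise, $\varrho_{GH}(Y_p,Y_q)=1$. So the theorem of Clemens, Gao and Kechris is included, directly for Borel actions.
\end{remark}

\begin{remark}
The relation $\varrho_{GH}=0$ has Borel classes, and the relation $E_1$ of eventual equality on $(2^{\mathbb{N}})^{\mathbb{N}}$ is not Borel reducible to it; see the references preceding \cite[Corollary~1.2]{kurka}. By Theorem~\ref{thmgeneral}, both properties pass to the relation $\varrho_{G,d}=0$. Thus that corollary holds for every invariant lower semicontinuous $d$.
\end{remark}

Kurka also showed that $\varrho_{GH}$ and $\varrho_{Iso(\mathbb{U}),\varrho_H}$ are Borel-u.c.~reducible to each other \cite[Theorem~1.3]{kurka}. The second of them is covered by Theorem~\ref{thmkurka}, see \cite[Lemma~2.2]{kurka}, so its reduction to $\varrho_{GH}$ can now be taken to preserve distances. We do not know whether this is possible in the other direction.

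\begin{question}
Is there a Borel mapping $\theta$ of $F(\mathbb{U})\setminus\{\emptyset\}$ into itself such that $\varrho_{Iso(\mathbb{U}),\varrho_H}(\theta(A),\theta(B))=\varrho_{GH}(A,B)$ for all $A$ and $B$?
\end{question}

\begin{thebibliography}{99}

\bibitem{clemens} J. D. Clemens, \emph{Isometry of Polish metric spaces}, Ann. Pure Appl. Logic \textbf{163} (2012), 1196--1209.

\bibitem{cdk1} M. C\'uth, M. Doucha and O. Kurka, \emph{Complexity of distances: Theory of generalized analytic equivalence relations}, J. Math. Log. \textbf{23} (2023), 2250014.

\bibitem{cdk2} M. C\'uth, M. Doucha and O. Kurka, \emph{Complexity of distances: Reductions of distances between metric and Banach spaces}, Israel J. Math. \textbf{248} (2022), 383--439.

\bibitem{fukano} R. Fukano, \emph{Every extended metric space is isometrically embeddable into the Gromov-Hausdorff class}, preprint (2026), arXiv:2610.24279.

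\bibitem{gao} S. Gao, \emph{Invariant descriptive set theory}, CRC Press, Boca Raton, 2009.

\bibitem{gaokech} S. Gao and A. S. Kechris, \emph{On the classification of Polish metric spaces up to isometry}, Mem. Amer. Math. Soc. \textbf{161} (2003), no.~766.

\bibitem{katetov} M. Kat\v{e}tov, \emph{On universal metric spaces}, General topology and its relations to modern analysis and algebra VI (Prague, 1986), Heldermann, Berlin, 1988, 323--330.

\bibitem{kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{kurka} O. Kurka, \emph{Orbit pseudometrics and a universality property of the Gromov-Hausdorff distance}, Topology Appl. \textbf{364} (2025), 109095. Statement numbers refer to arXiv:2204.08375.

\bibitem{melleray} J. Melleray, \emph{Compact metrizable groups are isometry groups of compact metric spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1451--1455.

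\end{thebibliography}

\end{document}
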